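# The DeWitt metric on the space of Riemannian structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** The space of Riemannian metrics on a closed manifold of dimension at least three carries the indefinite metric of DeWitt. We determine the largest open set on which it induces a metric on superspace, the quotient by the diffeomorphism group. This set consists exactly of the metrics with definite Ricci curvature. At a generic metric outside it, the vertical and horizontal spaces meet trivially but do not span the tangent space. We also compute the index of the horizontal space at every metric: it is one if the Ricci curvature is nonnegative, and infinite otherwise. The results hold for any lapse function, with the substatic tensor in place of the Ricci tensor.

**Table of contents**

0. Introduction
1. The general setup
2. The signature of the horizontal space
3. The horizontal projection
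4. Monotone variations
5. Generic failure of the splitting

## 0. Introduction

Let $M$ be a closed connected manifold of dimension $n\ge3$. The space $\mathcal M$ of Riemannian metrics on $M$ carries the family of invariant pseudo Riemannian metrics $G^\alpha$ whose geodesics, curvature and pointwise signature are computed in [Gil-Medrano, Michor, Neuwirther, 1992]. For $\alpha>0$ each tangent vector is the sum of a vertical one, tangent to the orbit of $\operatorname{Diff}(M)$, and a horizontal one, orthogonal to that orbit. This defines a metric on the superspace $\mathcal M/\operatorname{Diff}(M)$, see [Ebin, 1970]. General relativity requires the value $\alpha=\frac1n-1$, see [DeWitt, 1967]. There the metric is indefinite and the equation for the vertical part is not elliptic. So one has to ask where the metric on superspace exists, and what its signature is.

These problems are posed in [Giulini, 1995], which also asks whether the loss of ellipticity obstructs the horizontal projection. That paper and [Friedman, Higuchi, 1990] treat Einstein metrics, metrics with a flat region, and metrics of negative Ricci curvature. The signature is Lorentzian near the round 3-sphere, whereas negative Ricci curvature gives infinitely many directions of either sign. See also the summary in [Hartle, Miller, Williams, 1997, section II]. Our answer is Theorem 1.3, which we state in section 1 for an arbitrary lapse function. Here we describe it for lapse 1.

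In section 2 we show that the horizontal space has index one if $\operatorname{Ric}\ge0$, and infinite index in all other cases. The first half turns out to be a reformulation of the almost Schur inequality of [De Lellis, Topping, 2012], in the version for tensors of [Cheng, 2014], and we use their argument. The weighted form of that argument is due to [Li, Xia, 2019]. We deduce that the superspace of a 3-manifold has a Lorentzian point if and only if the manifold is a spherical space form. We also give a Weyl law for the index as $\alpha$ tends to DeWitt's value.

In section 3 we construct the horizontal projection whenever the Ricci tensor is definite. We also prove that the vertical and horizontal spaces of a generic metric meet trivially.

Sections 4 and 5 contain the main work: for a generic metric whose Ricci tensor is not definite, the projection does not exist. Solvability of a non elliptic equation on a closed manifold can depend on the long time behaviour of its bicharacteristics, which is hard to control by $C^\infty$-small perturbations. Our proof avoids this dynamical question. We show that a generic metric can be varied so that the equation changes monotonically, and that a monotone family can be uniformly solvable only if it is elliptic.

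## 1. The general setup

**1.1. The metrics.** We give $\mathcal M$ the $C^\infty$-topology. It is a Baire space, and $T_g\mathcal M=C^\infty(S^2T^*M)$. Traces, norms and the identification of $TM$ with $T^*M$ refer to $g$. We write $h_0$ for the trace free part of $h$, $\Delta=\operatorname{tr}\nabla^2$, and $\|\cdot\|_j$ for the norm of the Sobolev space $H^j$. For 2-forms, $|\omega|^2=\sum_{i<j}\omega_{ij}^2$ in an orthonormal frame.

Fix a smooth function $N>0$ on $M$, the *lapse*, and put
$$G^\alpha_g(h,k)=\int_M N^{-1}\bigl(\langle h_0,k_0\rangle+\alpha\operatorname{tr}h\operatorname{tr}k\bigr)\operatorname{vol}(g).$$
For $N=1$ these are the invariant metrics of the introduction. The *DeWitt metric* belongs to $\alpha_0=\frac1n-1$:
$$G_g(h,k)=\int_M N^{-1}\bigl(\langle h,k\rangle-\operatorname{tr}h\operatorname{tr}k\bigr)\operatorname{vol}(g).$$
We shall use the density $\mu=N^3\operatorname{vol}(g)$ and the *substatic tensor*
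$$S=S(g)=\operatorname{Ric}-\frac{\nabla^2N}{N}+\frac{\Delta N}{N}\,g .$$
For $N=1$ it is the Ricci tensor. In general $S\ge0$ is the null convergence condition for the static spacetime $-N^2dt^2+g$, see [Li, Xia, 2019, section 2]. Let $\mathcal D\subset\mathcal M$ be the open set of metrics for which $S$ is everywhere positive definite or everywhere negative definite.

**1.2. Vertical and horizontal vectors.** For a 1-form $w$ put
$$Aw=\tfrac12\mathcal L_Xg,\qquad X=N^2w^\sharp .$$
The *vertical space* $V_g$ is the image of the smooth 1-forms under $A$. The *horizontal space* $H_g\subset T_g\mathcal M$ is its $G$-orthogonal space. Integration by parts gives
$$G(h,Aw)=-\int_M N^2\langle\operatorname{div}\pi,w\rangle\operatorname{vol}(g),\qquad \pi=N^{-1}\bigl(h-(\operatorname{tr}h)g\bigr).\tag{1}$$
The map $h\mapsto\pi$ is bijective, and $h$ is horizontal if and only if it satisfies the momentum constraint $\operatorname{div}\pi=0$.

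We say that $g$ *splits* if $T_g\mathcal M=V_g\oplus H_g$. In this case $G|H_g$ defines the induced metric on the tangent space $T_g\mathcal M/V_g$ of superspace. The *index* of a quadratic form is the supremum of the dimensions of its negative definite subspaces. The form is *Lorentzian* if there is a negative vector whose orthogonal space is positive definite.

**1.3. Theorem.** *Let $M$ be closed and connected, of dimension $n\ge3$, and let $N$ be any lapse.*

(a) *For every $g\in\mathcal M$ the index of $G|H_g$ is $1$ if $S\ge0$ everywhere, and is infinite otherwise.*

(b) *Every $g\in\mathcal D$ splits. If $S>0$, the induced metric is Lorentzian.*

(c) *There is a residual set $\mathcal G\subset\mathcal M$ such that $V_g\cap H_g=0$ for all $g\in\mathcal G$, and $V_g+H_g\ne T_g\mathcal M$ for all $g\in\mathcal G\setminus\mathcal D$.*

(d) *The interior of the set of metrics which split is exactly $\mathcal D$.*

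The proof is completed in 5.2. It starts from the following identity. For $N=1$ it is in [Giulini, 1995], and for exact $w$ it is in [Li, Xia, 2019, Theorem 1.1].

**1.4. Lemma.** *For smooth 1-forms $w,w'$ we have*
$$q_g(w,w'):=G(Aw,Aw')=\int_M\Bigl(\tfrac12\langle dw,dw'\rangle-S(w,w')\Bigr)\mu .$$

*Proof.* We may take $w'=w$. Put $X=N^2w^\sharp$ and $\psi=1/N$. The Ricci identity gives
$$|Aw|^2-(\operatorname{tr}Aw)^2=\tfrac12|dX^\flat|^2-\operatorname{Ric}(X,X)+\operatorname{div}\bigl(\nabla_XX-(\operatorname{div}X)X\bigr).$$
Multiply by $\psi$ and integrate. Since $\langle\nabla\psi,\nabla_XX\rangle=dX^\flat(X,\nabla\psi)+\frac12\langle\nabla\psi,\nabla|X|^2\rangle$, the last term contributes
$$\int\bigl(-2\langle\nabla\psi,\nabla_XX\rangle-\nabla^2\psi(X,X)\bigr)=\int\bigl(2\langle dX^\flat,d\psi\wedge X^\flat\rangle+(\Delta\psi)|X|^2-\nabla^2\psi(X,X)\bigr).$$
Now complete the square, using $dX^\flat+2\psi^{-1}d\psi\wedge X^\flat=N^2dw$ and
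$$\psi S=\psi\operatorname{Ric}+\nabla^2\psi-(\Delta\psi)g+2\psi^{-1}\bigl(|d\psi|^2g-d\psi\otimes d\psi\bigr).\qquad\square$$

**1.5. Some standard facts.**

(i) If $g$ has no nonzero Killing field, then $\operatorname{div}$ maps the smooth symmetric tensors onto the smooth 1-forms [Berger, Ebin, 1969]. This holds on an open dense subset of $\mathcal M$ [Ebin, 1970].

(ii) The operator $\operatorname{div}$ maps the smooth trace free symmetric tensors onto the smooth 1-forms which are $L^2$-orthogonal to the conformal Killing fields. These fields form a finite dimensional space. On the image there is a linear right inverse which is bounded from $H^{-1}$ to $L^2$. This follows from the ellipticity of the conformal vector Laplacian, see [York, 1973].

(iii) The value $S(x)$ depends submersively on the 2-jet of $g$ at $x$. Indeed, adding $-\frac12|x|^2\kappa$ to $g$ in normal coordinates changes it by $\frac12((n-2)\kappa+(\operatorname{tr}\kappa)g)$. By Thom's transversality theorem, $0$ is therefore a regular value of $\operatorname{tr}S$ for all $g$ in a residual set.

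(iv) Let $K(g)$, $g\in\mathcal M$, be nonempty subsets of a separable normed space. Suppose that $g\mapsto\operatorname{dist}(a,K(g))$ is upper or lower semicontinuous for each $a$. Then there is a residual set at whose points all these functions are continuous. For a single $a$ this is Baire's theorem on semicontinuous functions. Since the distance is 1-Lipschitz in $a$, a countable dense set of $a$ suffices.

## 2. The signature of the horizontal space

By (1) the vector $Ng$ is horizontal, and
$$G(h,Ng)=(1-n)\int_M\operatorname{tr}h\operatorname{vol}(g).$$
So $Ng$ is negative, and we have an orthogonal decomposition $H_g=\mathbb R\,Ng\oplus H_g^0$, where $H^0_g$ is defined by $\int\operatorname{tr}h\operatorname{vol}(g)=0$. Put
$$Lf=\operatorname{div}(N^2\nabla f)=\operatorname{tr}(A\,df).$$
For $h\in H_g^0$ the equation $Lf=\operatorname{tr}h$ has a smooth solution, unique up to a constant.

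**2.1. Lemma.** *If $h\in H^0_g$ and $Lf=\operatorname{tr}h$, then*
$$G(h,h)=\int_MN^{-1}|h-A\,df|^2\operatorname{vol}(g)+\int_MS(df,df)\,\mu .$$

*Proof.* The tensor $h-A\,df$ is trace free, so the first integral is $G(h-A\,df,h-A\,df)$. As $h$ is horizontal, this equals $G(h,h)+q_g(df,df)$. Apply 1.4. $\square$

**2.2. Lemma.** *There are a subspace $\mathcal F\subset C^\infty(M)$ of finite codimension, a constant $C$, and a linear map $f\mapsto h_f$ from $\mathcal F$ to $H_g^0$ such that $\operatorname{tr}h_f=Lf$ and*
$$G(h_f,h_f)\le\int_M\bigl(S(df,df)+Cf^2\bigr)\mu .$$

*Proof.* Let $\mathcal F$ consist of all $f$ for which the 1-form $NS\,df$ is orthogonal to the conformal Killing fields. By 1.5(ii) there is a trace free $p$, linear in $f$, with
$$\operatorname{div}p=-NS\,df,\qquad \|p\|_0\le C_1\|NS\,df\|_{-1}\le C_2\|f\|_0 .$$
Put $h_f=A\,df+Np$. By (1) and 1.4,
$$G(Np,Aw)=\int_MS(df,w)\mu=-G(A\,df,Aw)$$
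for all $w$. So $h_f$ is horizontal, and the estimate follows from 2.1. $\square$

**2.3. Theorem.** *If $S\ge0$, then $G|H_g$ has index $1$, and*
$$V_g\cap H_g=\{A\,df: S\,df=0\}.$$
*In this case $G|H_g$ is Lorentzian if and only if $S\,df=0$ has only constant solutions. This holds in particular if $S>0$ on a dense set.*

*If $S$ has a negative eigenvalue at some point, then $G|H_g$ has infinite index.*

*Proof.* Let $S\ge0$. By 2.1 the form $G$ is nonnegative on $H^0_g$, and each null vector in $H^0_g$ is of the form $A\,df$ with $S\,df=0$. Every element of $V_g\cap H_g$ is such a null vector. Conversely, if $S\,df=0$, then $A\,df$ is horizontal by 1.4. It vanishes only if $Lf=0$, that is, if $f$ is constant.

Now suppose that $S(d\varphi,d\varphi)<0$ on a nonempty open set, for some function $\varphi$. Choose nonzero bump functions $\chi_1,\chi_2,\dots$ with disjoint supports in this set, and put $f_j=\chi_j\cos(\lambda_j\varphi)$. If $\lambda_j$ is large, the right hand side in 2.2 is negative at $f_j$. It is then negative definite on the span of the $f_j$. This span meets $\mathcal F$ in a space of infinite dimension, and $f\mapsto h_f$ maps that space injectively onto a negative definite subspace of $H_g$. $\square$

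**2.4. Corollary.** *Let $N=1$. If $G|H_g$ is Lorentzian for some $g$, then $\pi_1(M)$ is finite. For $n=3$ such a metric exists if and only if $M$ is diffeomorphic to a spherical space form.*

*Proof.* By 2.3 we have $\operatorname{Ric}\ge0$. By [Cheeger, Gromoll, 1971] the universal cover is a Riemannian product $K\times\mathbb R^k$ with $K$ compact, and $\pi_1(M)$ projects to a discrete group of isometries of $\mathbb R^k$. If $k>0$, a nonconstant invariant function on $\mathbb R^k$ gives a nonconstant $f$ on $M$ with $\operatorname{Ric}df=0$, contrary to 2.3. So $\pi_1(M)$ is finite.

A closed 3-manifold with $\operatorname{Ric}\ge0$ and finite fundamental group is a spherical space form [Hamilton, 1986]. Conversely, 2.3 applies to a round metric. $\square$

The next result measures how the negative directions accumulate at DeWitt's value of the parameter.

**2.5. Theorem.** *For $\alpha<\alpha_0$ let $I(\alpha)$ be the index of $G^\alpha$ on the $G^\alpha$-orthogonal space of $V_g$. Then $I(\alpha)$ is finite, and*
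$$\lim_{\alpha\uparrow\alpha_0}(\alpha_0-\alpha)^{n/2}I(\alpha)=\frac1{n(2\pi)^n}\int_M\int_{|\xi|=1}\max\{-S(\xi,\xi),0\}^{n/2}\,d\xi\operatorname{vol}(g).$$

*Proof.* Put $\theta=\alpha_0-\alpha$, $c=\theta/(n-1+n\theta)$, and $\varepsilon=(n-1)c$. The tensor $\tilde h=h-c(\operatorname{tr}h)g$ satisfies
$$\tilde h-(1+\theta)(\operatorname{tr}\tilde h)g=h-(\operatorname{tr}h)g .$$
Hence $h\mapsto\tilde h$ maps $H_g$ bijectively onto the $G^\alpha$-orthogonal space of $V_g$, and
$$G^\alpha(\tilde h,\tilde h)=G(h,h)+\varepsilon\int_MN^{-1}(\operatorname{tr}h)^2\operatorname{vol}(g).$$
For a constant $b$ let $i_b(\varepsilon)$ be the index of the form
$$f\mapsto\varepsilon\int_MN^{-1}(Lf)^2\operatorname{vol}(g)+\int_M\bigl(S(df,df)+bf^2\bigr)\mu .$$
It is finite by ellipticity. From 2.1 and 2.2 we get
$$i_C(\varepsilon)-\operatorname{codim}\mathcal F\le I(\alpha)\le i_0(\varepsilon)+1 .$$
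Put $\hbar=\sqrt\varepsilon$. After multiplication by $\varepsilon$, the form above is that of a self-adjoint semiclassical differential operator on $L^2(\mu)$ with principal symbol $p=|\xi|^4+S(\xi,\xi)$. This symbol is elliptic at infinity, and its zero set has measure zero. The semiclassical Weyl law (see [Dimassi, Sjöstrand, 1999] and [Zworski, 2012, chapter 14]) gives
$$(2\pi\hbar)^n\,i_b(\varepsilon)\to\operatorname{Vol}\{p<0\}\qquad\text{for each }b.$$
Since $\varepsilon/\theta\to1$, integration in polar coordinates finishes the proof. $\square$

## 3. The horizontal projection

**3.1. A Hilbert space of 1-forms.** Fix a background metric, which is used for the norms and the Hodge decomposition below. Let $\mathcal E$ be the Hilbert space of complex 1-forms $w\in L^2$ with $dw\in L^2$. Each $w\in\mathcal E$ is uniquely of the form
$$w=df+y,$$
where $f\in H^1$ has mean zero and $y\in H^1$ is coclosed. The norm of $\mathcal E$ is equivalent to $\|f\|_1+\|y\|_1$, and smooth forms are dense.

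By 1.4 the form $q_g$ extends to a bounded Hermitian form
$$q_g(w,w')=(B_gw,w')_{\mathcal E}.$$
The self-adjoint operator $B_g$ depends smoothly on $g$ in the operator norm. The maps $w\mapsto f$ and $w\mapsto y$ are compact from $\mathcal E$ to $L^2$. So, modulo compact forms,
$$q_g(w,w)\equiv\int_M\tfrac12|dy|^2\mu-\int_MS(df,d\bar f)\,\mu .\tag{2}$$

**3.2. Theorem.** *Every $g\in\mathcal D$ splits.*

*Proof.* We have $V_g\cap H_g=0$. For $S>0$ this follows from 2.3. For $S<0$ it follows from 1.4, since $q_g$ is then positive definite.

Take $g$ as the background metric. The two forms in (2) live on complementary subspaces of $\mathcal E$. Up to sign, each of them is coercive there modulo a compact form. So $B_g$ is a Fredholm operator.

Next suppose that $w=df+y\in\mathcal E$ and that $q_g(w,\cdot)$ is the $L^2$-product with a smooth 1-form $Y$. We claim that $w$ is smooth. The equation and its divergence are
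$$\tfrac12\delta(N^3dy)=N^3Sw+Y,\qquad \delta(N^3S\,df)=-\delta(N^3Sy)-\delta Y .$$
Assume $f,y\in H^j$, $j\ge1$. The second equation is elliptic for $f$, and gives $f\in H^{j+1}$. The first, together with $\delta y=0$, gives $y\in H^{j+1}$. The claim follows by induction.

In particular each $w\in\ker B_g$ is smooth. The real and imaginary parts of $Aw$ lie in $V_g\cap H_g$, so $Aw=0$.

Now let $h\in T_g\mathcal M$. By (1) the functional $w'\mapsto G(h,Aw')$ is given by a smooth 1-form, and it vanishes on $\ker B_g$. By the Fredholm alternative it equals $q_g(w,\cdot)$ for some $w$, which is smooth and may be taken real. Then $h-Aw\in H_g$. $\square$

**3.3. Lemma.** *If $B_g$ is invertible, then $g\in\mathcal D$.*

*Proof.* Take $g$ as the background metric and put $Df=\delta(N^3S\,df)$. Integration by parts in $q_g(df,df'+y')$ shows that $\|B_g\,df\|\le C(\|Df\|_{-1}+\|f\|_0)$. So invertibility implies
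$$\|df\|_0\le C\bigl(\|Df\|_{-1}+\|f\|_0\bigr).$$
Insert $f=\lambda^{-1}\chi e^{i\lambda\varphi}$, where $d\varphi\neq0$ on the support of $\chi$, and let $\lambda\to\infty$. We obtain
$$\bigl\|\chi\,|d\varphi|\bigr\|_0\le C\bigl\|\chi\,|d\varphi|^{-1}S(d\varphi,d\varphi)\bigr\|_0 .$$
Shrinking the support of $\chi$ shows that $S(\xi,\xi)\ne0$ for all $\xi\ne0$. The unit sphere bundle is connected, so $g\in\mathcal D$. $\square$

**3.4. Theorem.** *For all $g$ in a residual subset of $\mathcal M$ we have $V_g\cap H_g=0$.*

*Proof.* For $l\in\mathbb N$ put $K_l(g)=\{w\in\ker B_g:\|w\|_2\le l\}$. Closed balls of $H^2$ are compact in $\mathcal E$. So $g\mapsto\operatorname{dist}(a,K_l(g))$ is lower semicontinuous for each $a\in\mathcal E$. By 1.5(iv) we may assume that all these functions are continuous at $g$.

Let $Aw\in H_g$, with $w$ smooth and real. Then $w\in K_l(g)$ for some $l$. For $\psi\in C^\infty(M)$ put $g_t=e^{t\psi}g$. By continuity there are $w_t\in\ker B_{g_t}$ with $w_t\to w$ as $t\to0$. We have $((B_{g_t}-B_g)w_t,w)_{\mathcal E}=0$. Dividing by $t$ gives
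$$\partial_t|_0\,q_{g_t}(w,w)=0 .$$
Since $q_g(w,\cdot)=0$, this remains true if we keep the vector field $X=N^2w^\sharp$ fixed instead of $w$.

Put $h=\mathcal L_Xg$. Then $\mathcal L_Xg_t=e^{t\psi}(h+t(X\psi)g)$, and so
$$0=\partial_t|_0\,G_{g_t}(\mathcal L_Xg_t,\mathcal L_Xg_t)=\int_MN^{-1}\Bigl(\tfrac n2\psi\bigl(|h|^2-(\operatorname{tr}h)^2\bigr)-2(n-1)(\operatorname{tr}h)X\psi\Bigr)\operatorname{vol}(g).$$
This holds for all $\psi$. With $\vartheta=N^{-1}\operatorname{tr}h$ and $\operatorname{div}X=\frac12\operatorname{tr}h$, it becomes an equation of Raychaudhuri type:
$$4(n-1)N\,X\vartheta=-n|h_0|^2-(n-1)(\operatorname{tr}h)^2 .$$
Hence $\vartheta$ vanishes at its maximum and at its minimum. Thus $\vartheta=0$, and then $h_0=0$. So $Aw=\frac12h=0$. $\square$

## 4. Monotone variations

We begin with a lemma on families of operators. Its positivity hypothesis is modelled on [Mourre, 1981]. The proof uses an almost analytic extension, as in [Dimassi, Sjöstrand, 1999].

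**4.1. Lemma.** *Let $B(t)$, for real $t$ near $0$, be a smooth family of bounded self-adjoint operators on a complex Hilbert space. Assume the following.*

(i) *There is a bounded injective operator $J$ into some Hilbert space such that $\|Jx\|\le\|B(t)x\|$ for all $x$ and $t$.*

(ii) *There are a bounded operator $Z$, a compact self-adjoint operator $K$, and $c>0$ such that*
$$B'(0)+Z^*B(0)+B(0)Z\ge c-K .$$

*Then $B(0)$ is invertible.*

*Proof.* We first remove $K$. By (i) the operator $B(0)$ is injective. Therefore $K\le\frac c2+2jB(0)^2$ for some $j\in\mathbb N$. Otherwise there would be unit vectors $x_j$ with $(Kx_j,x_j)>\frac c2$ and $B(0)x_j\to0$. They would converge weakly to $0$, contrary to the compactness of $K$. Replacing $Z$ by $Z+jB(0)$, we get for small $t$
$$B'(t)+Z^*B(t)+B(t)Z\ge c/4 .$$

For $z=t+i\tau$ put
$$B(z)=B(t)+i\tau B'(t)-\tfrac12\tau^2B''(t).$$
Then $B(z)^*=B(\bar z)$ and $\bar\partial B(z)=-\frac14\tau^2B'''(t)$. Moreover
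$$(1+i\tau Z^*)B(z)(1+i\tau Z)=B(t)+i\tau\bigl(B'(t)+Z^*B(t)+B(t)Z\bigr)+O(\tau^2).$$
On a small disc $|z|\le\delta$, and for $\tau\neq0$, the imaginary part of this operator is definite, of size at least $c|\tau|/8$. So $R(z)=B(z)^{-1}$ exists there, and
$$\|R(z)\|\le C/|\tau| .\tag{3}$$
From (i) we get
$$\|JR(z)\|\le\|B(t)R(z)\|\le1+\|B(t)-B(z)\|\,\|R(z)\|\le C .$$
Taking adjoints, we see that $R(z)J^*$ is uniformly bounded as well.

Let $x,x'$ lie in the range of $J^*$, which is dense, and put $m(z)=(R(z)x,x')$. The vectors $R(z)x$ and $R(z)x'$ are bounded uniformly in $z$. We have
$$dm=-\bigl(dB(z)\,R(z)x,\,R(\bar z)x'\bigr),$$
$$m(z)-m(\bar z)=\bigl((B(\bar z)-B(z))R(\bar z)x,\,R(\bar z)x'\bigr)=O(\tau).$$
So $m$ is Lipschitz on each half disc, and its two boundary values on the real axis agree. Thus it extends to a Lipschitz function on the whole disc.

Now put $F(z)=(z^2-\delta^2)m(z)$. On the circle $|z|=\delta$ we have $|z^2-\delta^2|=2\delta|\tau|$. By (3) and $\bar\partial B=O(\tau^2)$,
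$$|F|\le C\|x\|\|x'\|\ \text{ on the circle},\qquad|\bar\partial F|\le C\|x\|\|x'\|\ \text{ almost everywhere in the disc},$$
with $C$ independent of $x$ and $x'$. The Cauchy–Pompeiu formula gives $|m(z)|\le C\|x\|\|x'\|$ for $|z|\le\delta/2$. By density, $\|R(i\tau)\|$ stays bounded as $\tau\to0$. Hence $B(0)$ is invertible. $\square$

**4.2. Variations of the substatic tensor.** To obtain hypothesis (ii) we need a variation which increases $S$ in all directions, up to a diffeomorphism and a scalar factor. Let $r(g)\in C^\infty(S^2TM)$ be $S(g)$ with both indices raised, and let $s=\operatorname{tr}S$. For a vector field $X$, a tensor $k\in T_g\mathcal M$ and a function $u$ put
$$P_g(X,k,u)=\mathcal L_Xr(g)+dr(g)k+u\,r(g).$$
Let $\mathcal R_g$ be the closure of the image of the real operator $P_g$ in $C^0(S^2TM)$. Distances in this space refer to the background metric. In computations we extend $P_g$ complex linearly.

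For a covector $\xi$ and a symmetric tensor $k$ write
$$\beta(k)=k\xi-\tfrac12(\operatorname{tr}k)\xi,\qquad\sigma(k)=\tfrac12\bigl(|\xi|^2k-\xi\otimes\beta(k)-\beta(k)\otimes\xi\bigr).$$
The second order part of $dr(g)$ is that of the linearized Ricci tensor. So, with $\xi=d\varphi$,
$$dr(g)(\lambda^{-2}e^{i\lambda\varphi}k)=e^{i\lambda\varphi}\bigl(\sigma(k)+O(\lambda^{-1})\bigr).\tag{4}$$
Note that $\sigma(k)=\frac12|\xi|^2k$ if $\beta(k)=0$.

In the next two lemmas $g$ is fixed and $r=r(g)$. We let $\varphi$ be a smooth real function on an open set $U\subset M$, put $\xi=d\varphi$, and assume that
$$\rho:=r(\xi,\xi)\ne0\quad\text{on }U .$$

**4.3. Lemma.** *Let $a$ be a smooth complex symmetric tensor with compact support in $U$, and let $m\in\mathbb N$. There are finite sums*
$$X=\lambda^{-1}e^{i\lambda\varphi}(-ib+\lambda^{-1}X_1+\cdots),\qquad k=\lambda^{-2}e^{i\lambda\varphi}(k_0+\lambda^{-1}k_1+\cdots),$$
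*with smooth coefficients supported in $\operatorname{supp}a$, such that*
$$P_g(X,k,0)=e^{i\lambda\varphi}a+O(\lambda^{-m})\quad\text{in }C^0 .$$
*If $a=-\chi r$ for a function $\chi$, we can arrange that*
$$\chi-\langle b,\xi\rangle=\chi\,\frac{s\rho}{2|r\xi|^2}.\tag{5}$$

*Proof.* The equation at leading order is
$$\sigma(k_0)=a+b\otimes r\xi+r\xi\otimes b .$$
Consider the linear map
$$\Lambda b:=\beta(b\otimes r\xi+r\xi\otimes b)=\rho\,b+\langle b,\xi\rangle r\xi-\langle b,r\xi\rangle\xi .$$
It is the sum of $\rho\operatorname{Id}$ and a real skew map, so it is invertible. The leading equation is therefore solved by
$$b=-\Lambda^{-1}\beta(a),\qquad k_0=2|\xi|^{-2}(a+b\otimes r\xi+r\xi\otimes b).$$
The error has the form $e^{i\lambda\varphi}(\lambda^{-1}a_1+\lambda^{-2}a_2)$. Repeating the construction removes it to any order.

If $a=-\chi r$, then $\Lambda b=\chi(r\xi-\frac12s\xi)$. The scalar product with $r\xi$ gives $\langle b,\xi\rangle|r\xi|^2=\chi(|r\xi|^2-\frac12s\rho)$, which is (5). $\square$

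Lemma 4.3 produces only oscillating tensors. To get a tensor which does not oscillate, we let two waves of the same phase interact, in the spirit of [Nash, 1954]. One wave is a very small perturbation of the metric. The other is a very large approximate element of the kernel of $P_g$.

**4.4. Lemma.** *Assume also that $s\neq0$ on $U$. Let $T$ be a smooth real trace free section of $S^2TM$, with compact support in $U$ and with $T\xi=0$. Then there are metrics $g_m\to g$ in $\mathcal M$ such that $\operatorname{dist}(T,\mathcal R_{g_m})\to0$.*

*Proof.* The function $c=s\rho/(2|r\xi|^2)$ has no zero on $U$, so it suffices to prove the assertion for $cT$. Fix $m\ge1$. For large $\lambda$ put
$$\varepsilon=\lambda^{-m},\qquad g^\lambda=g+4\varepsilon\lambda^{-2}|\xi|^{-2}\cos(\lambda\varphi)\,T^\flat .$$
Then $g^\lambda\to g$ in $C^{m+1}$, and $\|g^\lambda-g\|_{C^j}=O(\varepsilon\lambda^{j-2})$ for every $j$. Since $r$ is a smooth function of the 2-jet of the metric, Taylor's formula and (4) give
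$$r(g^\lambda)-r=\varepsilon\bigl(2\cos(\lambda\varphi)T+E_\lambda\bigr),\qquad\|E_\lambda\|_{C^0}+\lambda^{-1}\|E_\lambda\|_{C^1}=O(\lambda^{-1}).$$

Let $X,k$ be any sums of the type in 4.3, and let $u$ be bounded uniformly in $\lambda$. Then $X=O(\lambda^{-1})$, $\nabla X=O(1)$, and $\nabla^jk=O(\lambda^{j-2})$. In the operator $dr(g)$ the coefficients of the derivatives of order $j$ depend only on the $(2-j)$-jet of $g$. Hence $(dr(g^\lambda)-dr(g))k=O(\varepsilon\lambda^{-2})$, and we obtain in $C^0$
$$P_{g^\lambda}(X,k,u)-P_g(X,k,u)=\varepsilon(\mathcal L_X+u)\bigl(2\cos(\lambda\varphi)T\bigr)+O(\varepsilon\lambda^{-1}).\tag{6}$$
In particular this difference is $O(\varepsilon)$. The same holds if $X$ and $k$ have phase $2\varphi$.

Choose a real $\chi\in C_c^\infty(U)$ which equals $1$ on $\operatorname{supp}T$, and put $u=\chi e^{i\lambda\varphi}$. Lemma 4.3 with $a=-\chi r$ gives $X,k$ such that $P_g(X,k,u)=O(\varepsilon\lambda^{-1})$. Since $T\xi=0$, we have $\mathcal L_XT=O(\lambda^{-1})$. Also
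$$X(e^{\pm i\lambda\varphi})=\pm\langle b,\xi\rangle\,e^{i\lambda\varphi}e^{\pm i\lambda\varphi}+O(\lambda^{-1}).$$
So (5) and (6) yield
$$\varepsilon^{-1}P_{g^\lambda}(X,k,u)=cT+e^{2i\lambda\varphi}\bigl(1+\langle b,\xi\rangle\bigr)T+O(\lambda^{-1}).$$
By 4.3 for the phase $2\varphi$, the second term on the right equals $P_g(X',k',0)+O(\lambda^{-1})$ for suitable $X',k'$. By (6) we may replace $P_g$ by $P_{g^\lambda}$ in this expression. Subtracting it and taking real parts, we find
$$\operatorname{dist}(cT,\mathcal R_{g^\lambda})=O(\lambda^{-1}).$$
Finally let $g_m=g^\lambda$, with $\lambda$ so large that this distance and $\|g^\lambda-g\|_{C^m}$ are both less than $1/m$. $\square$

**4.5. Proposition.** *For every $g$ in a residual subset of $\mathcal M$ there are smooth real $X,k,u$ such that $P_g(X,k,u)$ is positive definite at every point of $M$.*

*Proof.* For each $a$, the function $g\mapsto\operatorname{dist}(a,\mathcal R_g)$ is an infimum of continuous functions, so it is upper semicontinuous. By 1.5(iii) and (iv) we may assume that all these functions are continuous at $g$, and that $0$ is a regular value of $s$. Then every tensor $T$ as in 4.4 lies in $\mathcal R_g$ itself.

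Let $s(x)\ne0$. The covectors $\xi$ at $x$ with $r(\xi,\xi)\ne0$ are dense. We claim that the trace free symmetric tensors annihilating some such $\xi$ span all trace free symmetric tensors at $x$. A symmetric tensor orthogonal to all of them restricts to a multiple of the metric on a dense set of hyperplanes, hence on every hyperplane. Since $n\ge3$, any two vectors lie in a common hyperplane. So the tensor is a multiple of $g$, and the claim follows.

As $\operatorname{tr}r=s\neq0$, the bundle $S^2TM$ has a frame near $x$ consisting of $r$ and of trace free tensors $T_j$, where $T_j\,d\varphi_j=0$ and $r(d\varphi_j,d\varphi_j)\ne0$ for suitable functions $\varphi_j$. The product of any member of this frame with a smooth function supported near $x$ lies in $\mathcal R_g$. By a partition of unity and uniform approximation, $\mathcal R_g$ contains every continuous section which vanishes on $\Sigma=s^{-1}(0)$.

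It remains to treat $\Sigma$. Put $\xi=ds$ and $\kappa=|\xi|^2g+(n-2)\xi\otimes\xi$. Then $\beta(\kappa)=0$. On $\Sigma$ the 1-jet of $s^2$ vanishes and $\nabla^2(s^2)=2\xi\otimes\xi$. Hence
$$P_g(0,-s^2\kappa,0)=2\sigma(\kappa)=|\xi|^2\kappa>0\quad\text{on }\Sigma .$$
Adding a large multiple of $s^2g^{-1}\in\mathcal R_g$ gives an element of $\mathcal R_g$ which is positive definite everywhere. This is an open condition in $C^0$, so the image of $P_g$ contains such an element too. $\square$

## 5. Generic failure of the splitting

**5.1. Theorem.** *The set of all $g\in\mathcal M\setminus\mathcal D$ with $V_g+H_g=T_g\mathcal M$ is meagre in $\mathcal M$.*

*Proof.* For $l\in\mathbb N$ consider the closed set
$$\mathcal A_l=\{g\in\mathcal M:\ \|w\|_{-l}\le l\,\|B_gw\|_{\mathcal E}\ \text{ for all }w\in\mathcal E\}.$$

We first turn solvability into an estimate, in the manner of [Hörmander, 1960]. Suppose that $V_g+H_g=T_g\mathcal M$ and that $g$ has no nonzero Killing field. Let $Y$ be a smooth real 1-form. By (1) and 1.5(i) there is an $h$ such that $G(h,Aw)=(Y,w)_{L^2}$ for all smooth real $w$. Write $h=Aw_Y+h'$ with $h'\in H_g$. Then $(Y,w)_{L^2}=q_g(w_Y,w)$. By density,
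$$|(Y,w)_{L^2}|\le\|w_Y\|_{\mathcal E}\,\|B_gw\|_{\mathcal E}\qquad\text{for all }w\in\mathcal E .$$
So $\{w:\|B_gw\|_{\mathcal E}\le1\}$ is a pointwise bounded set of functionals on the Fréchet space of smooth 1-forms. By the Banach–Steinhaus theorem it is bounded in some $H^{-l}$. Thus $g\in\bigcup_l\mathcal A_l$.

In view of 1.5(i), it now suffices to show that each closed set $\mathcal A_l\setminus\mathcal D$ has empty interior. Suppose not. By 4.5 its interior contains a metric $g$ for which some $P=P_g(X,k,u)$ is positive definite. Let $\phi_t$ be the flow of $X$. Let $q_t$ be the form of 1.4 for the metric $\phi_t^*(g+tk)$ and the lapse $\phi_t^*N$, and let $B(t)$ be the corresponding operator on $\mathcal E$. The coefficients of $q_t$ are smooth in $(t,x)$, so $B(t)$ is smooth in the operator norm. We check the hypotheses of 4.1 for $-B(t)$.

For (i), note that
$$q_t(\phi_t^*w,\phi_t^*w')=q_{g+tk}(w,w').$$
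For small $t$ we have $g+tk\in\mathcal A_l$. The maps $\phi_t^*$ and their inverses are uniformly bounded on $\mathcal E$ and on $H^{-l}$. So $\|w\|_{-l}\le C\|B(t)w\|_{\mathcal E}$, and we take for $J$ a small multiple of the inclusion $\mathcal E\to H^{-l}$.

For (ii), write the derivative at $t=0$ of the density $\phi_t^*(N^3\operatorname{vol}(g+tk))$ as $v\mu$. The contravariant substatic tensor in $q_t$ is $\phi_t^*r(g+tk)$, whose derivative is $P-ur$. Hence, for $w=df+y$ and modulo compact forms,
$$\partial_t|_0\,q_t(w,w)\equiv Q(dy)-\int_M\bigl(P+(v-u)r\bigr)(df,d\bar f)\,\mu ,$$
where $Q$ is a Hermitian form with $|Q(dy)|\le C_1\int|dy|^2\mu$. Define a bounded operator on $\mathcal E$ by
$$Z(df+y)=\tfrac12\,d\bigl((u-v)f\bigr)-(C_1+1)\,y .$$
By (2),
$$2\operatorname{Re}q_0(Zw,w)\equiv-(C_1+1)\int_M|dy|^2\mu-\int_M(u-v)\,r(df,d\bar f)\,\mu .$$
Thus $-\bigl(\partial_t|_0\,q_t(w,w)+2\operatorname{Re}q_0(Zw,w)\bigr)$ is, up to a compact form, at least
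$$\int_M\bigl(|dy|^2+P(df,d\bar f)\bigr)\mu .$$
Since $P$ is positive definite, this becomes coercive on $\mathcal E$ after adding the compact form $\|y\|_0^2$. This proves (ii).

By 4.1 the operator $B(0)=B_g$ is invertible. By 3.3 we get $g\in\mathcal D$, a contradiction. $\square$

**5.2. Proof of Theorem 1.3.** Part (a) is contained in 2.3. Part (b) follows from 2.3 and 3.2, and part (c) from 3.4 and 5.1.

For (d), the set $\mathcal D$ is open and its elements split. Let $g\notin\mathcal D$. Then $S(\xi,\xi)=0$ for some $\xi\neq0$ at some point $x$. By 1.5(iii), every neighbourhood of $g$ contains a nonempty open set of metrics for which $S(x)$ takes both signs. This open set meets $\mathcal G$, so it contains a metric which does not split. $\square$

**5.3. Remark.** Let $g\in\mathcal G\setminus\mathcal D$. The proper subspace $V_g+H_g$ is a continuous linear image of a Fréchet space, so it is meagre in $T_g\mathcal M$ by the open mapping theorem. Thus for a generic velocity $h$ there is no shift vector field $X$ for which $h-\mathcal L_Xg$ satisfies the momentum constraint with lapse $N$. For $g\in\mathcal D$ such a shift exists for every $h$, and it is unique up to Killing fields.

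The lapse is prescribed here. In the nonlinear thin sandwich problem of [Bartnik, Fodor, 1993] it is a further unknown, and we make no claim about that problem.
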